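\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\CM}{\mathfrak H}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

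\title{\Large\bf Rate of convergence to equilibrium for Gaussian driven dissipative equations: Navier--Stokes, long memory and predictable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the rate of convergence to equilibrium for dissipative equations, in finite or infinite dimension, forced by a Gaussian process with stationary increments. For the two-dimensional Navier--Stokes equations at any viscosity, forced on four modes by a fractional Brownian motion, the Wasserstein distance to equilibrium decays exponentially if $H\le\frac12$, and at least like $\exp(-ct^{2-2H})$ if $H>\frac12$. The method also applies to noises whose past determines their future. In particular, a non-degenerate force with covariance $e^{-t^2}$ gives exponential convergence, both for the Navier--Stokes equations and for ordinary equations whose drift is contractive only outside a compact set.
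\end{abstract}

\section{Introduction}

Let $G$ be a Gaussian process with stationary increments. In a Hilbert space of finite or infinite dimension, we study the dissipative equation
\begin{equation}\label{eds}
dX_t=b(X_t)\,dt+\sigma\,dG_t .
\end{equation}
We ask how fast the law of $X_t$ forgets $X_0$, and which features of $G$ govern this speed.

In $\R^d$, for a fractional Brownian motion (fBm) with Hurst parameter $H$, Hairer \cite{H05} obtained a polynomial rate with exponent at most $1/8$. Uniqueness of the stationary solution was then proved for multiplicative and hypoelliptic equations \cite{HO,HP}, and the polynomial rate was extended to elliptic multiplicative ones \cite{FP,DPT}. For drifts with no repulsive region, Panloup and Richard \cite{PR} reached the rate $\exp(-ct^{\frac23(1-H)-\eps})$. They also treated a class of Gaussian moving averages, in order to identify the properties of the noise that matter. Li and Sieber \cite{LS} obtained an exponential rate when the repulsion is weak enough.

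These rates have two limitations. First, the proofs either make two solutions meet in finite time or use that a common noise brings them together. Neither mechanism is at hand for a fluid at small viscosity stirred through a few modes. Second, the noise must have an innovation, that is, a part of its future must be independent of its past. This excludes the most common smooth model, a stationary force with covariance $e^{-t^2}$, whose paths are analytic.

For fluids with degenerate forcing, exponential mixing is due to Hairer and Mattingly \cite{HM06,HM08} for white noise, and to Kuksin, Nersesyan and Shirikyan \cite{KNS} for bounded noises which are independent on successive time intervals. The closest non-Markovian results are those of Kuksin and Shirikyan \cite{KS25} and of Gao and Kuksin \cite{GK}. They concern bounded noises whose conditional law forgets the past exponentially fast in total variation. An algebraic rate for algebraic memory is reported in \cite{K26}, and work on Gaussian forces with rapidly decaying correlations is announced in \cite{GK}. The Navier--Stokes equations with fractional noise were solved in \cite{FSV}, but we know of no published rate of convergence for them at small viscosity.

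This paper removes both limitations. For the two-dimensional Navier--Stokes equations with the forcing geometry of \cite{HM06} and an fBm in time, we prove that
\[
\cW_q(\cL(X_t),\mu)\le C\exp\big(-c\,t^{\,\min(1,\,2-2H)}\big),
\]
where $\mu$ is the equilibrium law. This follows from a general theorem in which the exponent depends only on the spectral density of the noise near the origin. At high frequencies this density may decay like $\exp(-|\lambda|^a)$ for any $a$. Thus exponential convergence holds for noises which are perfectly predictable.

Several ingredients come from earlier work. The stabilisation of a compact linearised flow by a control operator with dense range follows \cite{HM06,KNS}, and the way irregularity of the noise produces this dense range follows \cite{MP,KNS}. Gaussian isoperimetry is combined with greedy partitions as in \cite{CLL}. Splitting independent variables off a correlated Gaussian field is a known device in percolation, see for instance \cite{DGRS}. Our contributions are the count of favourable times in Proposition \ref{prop:fav}, and the coupling of Section \ref{sec:coupling}, in which each random variable is allowed to modify the past of the solution.

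Section \ref{sec:setting} contains the assumptions and the theorems, and Section \ref{sec:overview} outlines the argument. The noise is studied in Section \ref{sec:noise} and the coupling in Section \ref{sec:coupling}. The general theorem is proved in Section \ref{sec:proof3} and applied in Section \ref{sec:proof12}. An irregularity property of Gaussian paths is proved in Appendix \ref{app}.

\section{Setting and Main Results}\label{sec:setting}

\subsection{Notations}

The solution and the noise take values in separable Hilbert spaces $\cH$ and $\cU$, with norms $|\cdot|$. We write $\cC$ for the space of continuous $g:[0,1]\to\cU$ with $g(0)=0$, with the uniform norm $\|\cdot\|$. Its subspace $\cC^1$ of continuously differentiable paths has the norm $\|h\|_1=\sup|\dot h|$. For $k\in\Z$, the $k$-th \emph{block} of a path $h:\R\to\cU$ is $h_k=h(k+\cdot)-h(k)\in\cC$. The blocks of $G$ are denoted by $g_k$. The solution started from $x$ at time $0$ is $X^x$.

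The $q$-Wasserstein distance on $\cH$ is $\cW_q$. For two laws on $C(\R_+;\cH)$ we set
\[
\cW^\infty(P,P')=\sup_\Psi|P(\Psi)-P'(\Psi)| .
\]
Here $\Psi$ ranges over the functionals which depend on a bounded time interval, of any length, and satisfy $|\Psi(u)-\Psi(u')|\le1\wedge\sup_t|u_t-u'_t|$. This metric is complete, since the corresponding metric on each bounded interval is. The constants $c,C>0$ may vary between occurrences.

\subsection{The fractional case}

Let $\cH$ be the space of square integrable, divergence-free vector fields with zero mean on $(\R/2\pi\Z)^2$, and let $B(u,v)$ be the Leray projection of $(u\cdot\nabla)v$. For a viscosity $\nu>0$, consider
\begin{equation}\label{NS}
dX_t=\big(\nu\Delta X_t-B(X_t,X_t)\big)dt+\sigma\,dG_t ,
\end{equation}
where $\sigma:\cU\to\cH$ is linear and bounded into every Sobolev space. The equation is solved path by path, with unknown $X-\sigma G$. For $k\in\Z^2\setminus\{0\}$, let $E_k$ be the span of $k^\perp\cos(k\cdot x)$ and $k^\perp\sin(k\cdot x)$. We use the condition of \cite{HM06}.

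\begin{itemize}
\item[(\textbf{C1})] $\cU=\R^d$, and the range of $\sigma$ contains $E_k$ for all $k$ in a finite symmetric set $\mathcal Z_0$ which generates the group $\Z^2$ and has two elements of different lengths.
\end{itemize}

An example with $d=4$ is $\mathcal Z_0=\{\pm(1,0),\pm(1,1)\}$.

\begin{theorem}\label{th1}
Let $\nu>0$, assume (C1), and let $G$ be a $d$-dimensional fBm with $H\in(0,1)$. Set $\gamma=\min(1,2-2H)$. There exist $c>0$ and a stationary solution of \eqref{NS}, with law $\cQ$ and one-time marginal $\mu$, such that for every $x\in\cH$ with bounded vorticity, every $q\ge1$ and every $t\ge0$,
\begin{equation}\label{rate}
\cW^\infty\big(\cL(X^x_{t+\cdot}),\cQ\big)\le C_x\,e^{-ct^\gamma},
\qquad
\cW_q\big(\cL(X^x_t),\mu\big)\le C_{x,q}\,e^{-ct^\gamma/(2q)} .
\end{equation}
\end{theorem}

\subsection{The general case}

Let $(e_i)$ be a finite or countable orthonormal basis of $\cU$. We take $G=\sum_i\alpha_iG^ie_i$, where $\alpha_i>0$ and $\sum\alpha_i^2<\infty$, with $\alpha_i=1$ if $\cU=\R^d$. The $G^i$ are independent copies of a centred Gaussian process on $\R$ which vanishes at $0$ and has an even spectral density $f$. This means that for step functions $\varphi$,
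\[
\EE\Big(\int\varphi\,dG^i\Big)^2=\int_\R|\hat\varphi(\lambda)|^2f(\lambda)\,d\lambda .
\]

\begin{itemize}
\item[(\textbf{C2})]
\begin{itemize}
\item[(i)] $f(\lambda)\ge c\,\min(1,|\lambda|^{a_0})\exp(-|\lambda|^{a_1})$ for some $a_0\in[0,1)$ and $a_1>0$.
\item[(ii)] $f(\lambda)\le C\big(|\lambda|^{\gamma-1}+|\lambda|^{1-2\beta}\big)$ for some $\gamma\in(0,1]$ and $\beta\in(0,\frac12)$.
\end{itemize}
\end{itemize}

By (ii), $\EE|G_t|^2\le Ct^{2\beta}$ on $[0,1]$, and we work with a continuous version. We say that $G$ has \emph{finite smoothness} if, for some integer $\ell\ge0$, its paths are $C^\ell$ and $\int\lambda^{2\ell}f(\lambda)d\lambda=\infty$.

\begin{example}\label{ex}
For fBm, $f=c_H|\lambda|^{1-2H}$. Then (C2) holds with $\gamma=\min(1,2-2H)$, and the smoothness is finite with $\ell=0$. If $\dot G$ is an Ornstein--Uhlenbeck process, then $f=c/(1+\lambda^2)$, $\gamma=1$ and $\ell=1$. If $\dot G$ has covariance $e^{-t^2}$, then $f=ce^{-\lambda^2/4}$, and (C2) holds with $a_0=0$ and $\gamma=1$. In this last case any piece of the path determines the whole path.
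\end{example}

\begin{theorem}\label{th2}
Assume (C2). The conclusion of Theorem \ref{th1} holds, with the exponent $\gamma$ of (C2), in each of the following cases.
\begin{itemize}
\item[(i)] Equation \eqref{NS}, when (C1) holds and $G$ has finite smoothness. Moreover, there is $\tau_0>0$ such that the conclusion remains true when $f$ is replaced by $f(\lambda)e^{-\tau^2\lambda^2}$ with $0<\tau\le\tau_0$.
\item[(ii)] Equation \eqref{NS}, when $\sigma$ has dense range and $a_0=0$.
\item[(iii)] Equation \eqref{eds} in $\R^d$, for every $x\in\R^d$, when $\sigma$ is invertible, $a_0=0$, $b$ is $C^2$ with $D^2b$ of polynomial growth, and $\langle Db(y)w,w\rangle\le-\kappa|w|^2$ for some $\kappa>0$, all $w$, and all $y$ outside a ball.
\end{itemize}
\end{theorem}

\begin{remark}
For a predictable noise, adaptedness puts no constraint on a stationary solution, so the framework of \cite{H05,PR} cannot be used to select one. Theorem \ref{th2} shows that deterministic initial conditions nevertheless all select the same law. We do not know whether the exponent $2-2H$ is optimal for \eqref{NS}, nor whether the restriction on $\tau$ in (i) is needed. No convergence in total variation is claimed.
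\end{remark}

We now state the criterion behind these results. Let $\Phi_{s,t}(x,g)$, $s\le t$, be the solution at time $t$ started from $x$ at time $s$ and driven by a continuous path $g$. We only use that $\Phi$ is a jointly continuous, time-homogeneous flow which depends on the increments of $g$ on $[s,t]$. Put $S=\Phi_{0,1}:\cH\times\cC\to\cH$. With $\beta$ as in (C2) and a number $\eps_0>0$, define
\[
[h]^2=\iint_{[0,1]^2}\frac{|h(t)-h(s)|^2}{|t-s|^{2+2\beta}}\,ds\,dt,
\qquad
N(g)=\inf\big\{1+[h]^2:\ h\in\cC,\ \|g-h\|<\eps_0\big\}.
\]
Let $\Gamma(x,g)\ge1$ be the smallest common bound, for $0\le s\le t\le1$, on the first two derivatives at the origin of $(w,h)\mapsto\Phi_{s,t}(x+w,g+h)$. The space $\cH\times\cC^1$ carries the norm $|(w,h)|=|w|+\|h\|_1$.

\begin{itemize}
\item[(\textbf{C3})]
\begin{itemize}
\item[(i)] The maps $\Phi_{s,t}$, $0\le s\le t\le1$, are $C^2$ on $\cH\times\cC$, and $D_xS(x,g)$ is always compact.
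\item[(ii)] There are $\eps_0,C_0>0$, $\varrho\in(0,1)$ and a convex $V:\cH\to[0,\infty]$ with compact sublevel sets, $V(0)=0$ and $|x|\le C_0(1+V(x))$, such that for $0\le s\le t\le1$,
\[
V(S(x,g))\le\varrho V(x)+C_0N(g),\qquad
V(\Phi_{s,t}(x,g))+\log\Gamma(x,g)\le C_0\big(V(x)+N(g)\big).
\]
\item[(iii)] There are $g_*\in\cC^1$ and $r_*,M_*>0$ such that, whenever $\|g-g_*\|\le r_*$, we have $V(S(x,g))\le\max(\varrho V(x),M_*)$ for all $x$, and $\|D_xS(x,g)\|\le\varrho$ if $V(x)\le M_*$.
\end{itemize}
\end{itemize}

Contraction is thus required only near one input $g_*$, which may be very unlikely.

Call a path $h$ \emph{elementary} if $\dot h$ is smooth, compactly supported and has finitely many non-zero coordinates. Let $\cD\subset\cC^1$ consist of the elementary paths with $\dot h$ supported in $(0,1)$; if $a_0>0$ we also require $h(1)=0$. Let $\cO(\theta,M)$ be the set of $g\in\cC$ such that, for every $x$ with $V(x)\le M$, some bounded finite-rank operator $R:\cH\to\cD$ satisfies
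\[
\|D_xS(x,g)+D_gS(x,g)R\|<\theta .
\]
This set is open because $\{V\le M\}$ is compact. Approximating $D_xS$ by a finite-rank operator, we see that
\begin{equation}\label{dense}
\text{if $D_gS(x,g)\cD$ is dense in $\cH$ for every $x$, then $g\in\cO(\theta,M)$ for all $\theta,M>0$.}
\end{equation}

\begin{theorem}\label{th3}
Assume (C2) and (C3), and let $\bar N\ge\EE N(g_0)$ be finite. There are $\theta,M>0$, depending only on $\bar N$, $\beta$ and the data of (C3), with the following property. If
\begin{equation}\label{hypo}
\PP\big(g_0\notin\cO(\theta,M)\big)<1/200 ,
\end{equation}
then there exist $c>0$ and a stationary solution such that \eqref{rate} holds for every $x$ with $V(x)<\infty$. For $t\ge4V(x)$, the constant $C_x$ can be taken independent of $x$.
\end{theorem}

\section{Overview of the proof}\label{sec:overview}

\subsection{Decomposition of the noise}

We do not condition on the past of $G$. We write $G$ as the sum of a Gaussian process $E$ and of small, well localised bumps with independent Gaussian coefficients $\xi_k$, one for each block. The \emph{environment} consists of the whole path $E$ and of the integer parts of the $\xi_k$. It carries all the memory and determines $G$ up to a small uniform error. Given the environment, the $\xi_k$ are independent and bounded.

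\subsection{Strategy for the coupling}

A time is \emph{favourable} if the noise has just stayed near $g_*$ for a long period and behaves typically afterwards. At such a time two solutions are close. From then on we shift the $\xi_k$ of one solution so as to cancel the difference. The probability that a shift fails is proportional to this difference, so an attempt succeeds for ever with a fixed probability. To destroy most favourable times in $[n,2n)$ one needs a Cameron--Martin perturbation of squared norm at least $cn^\gamma$. This is the origin of the exponent.

If the noise is predictable, the bumps cannot have compact support, and drawing $\xi_k$ changes the solutions before time $k$. We choose tails that decay faster than the dynamics can amplify them, and we contract a weighted distance between entire histories.

\section{Construction and properties of the favourable times}\label{sec:noise}

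\subsection{Properties of the noise}

If $[h]_I$ denotes the seminorm $[\,\cdot\,]$ restricted to an interval $I\subset[0,1]$, Morrey's inequality reads
\begin{equation}\label{morrey}
\sup_{s,t\in I}|h(t)-h(s)|\le C|I|^\beta[h]_I .
\end{equation}
Also $[h]\le C\,\mathrm{Lip}(h)$, because $\beta<\frac12$. The function $N$ is upper semicontinuous and satisfies
\begin{equation}\label{Nsub}
N(g+h)\le2N(g)+2[h]^2 .
\end{equation}
Linear interpolation on a fine regular grid shows that $N(g)$ is bounded by a polynomial in the $\beta/2$-H\"older norm of $g$. By Kolmogorov's criterion, all moments of $N(g_0)$ are finite, with bounds that depend on $f$ only through (C2)(ii).

Let $\CM_G$ be the Cameron--Martin space of $G$.

\begin{lemma}\label{lem:CM}
For $h\in\CM_G$ and any set $I$ of $n$ consecutive integers, $\sum_{k\in I}[h_k]^2\le Cn^{1-\gamma}\|h\|_{\CM_G}^2$.
\end{lemma}

\begin{proof}
It suffices to treat one coordinate. Then $h(t)=\int\frac{e^{it\lambda}-1}{i\lambda}\sqrt{f(\lambda)}\,a(\lambda)\,d\lambda$, where $\|a\|_{L^2}$ is the Cameron--Martin norm. Split $h=h^-+h^+$ according to $|\lambda|\le1/n$ or $|\lambda|>1/n$. By Cauchy--Schwarz, $|\dot h^-|^2\le Cn^{-\gamma}\|a\|_{L^2}^2$, which gives the bound for $h^-$. By Plancherel's identity,
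\[
\sum_{k\in\Z}[h^+_k]^2\le2\pi\int_{|\lambda|>1/n}\int_{-1}^1\frac{|e^{iu\lambda}-1|^2}{\lambda^2|u|^{2+2\beta}}\,du\;f|a|^2\,d\lambda
\le C\int_{|\lambda|>1/n}(1+|\lambda|)^{2\beta-1}f|a|^2\,d\lambda .
\]
On this domain, $(1+|\lambda|)^{2\beta-1}f(\lambda)\le Cn^{1-\gamma}$.
\end{proof}

Fix an integer $l>a_1/2$, and define $\chi_\Lambda$ by $\hat\chi_\Lambda(\lambda)=\exp(-(\lambda/\Lambda)^{2l})$. Then $\chi_\Lambda=\Lambda\chi_1(\Lambda\,\cdot)$ has integral one. Shifting the contour in the inversion formula shows that $\chi_1$ decays faster than any exponential. For an elementary $h$, define $h^\Lambda$ by $h^\Lambda(0)=0$ and $\dot h^\Lambda=\dot h*\chi_\Lambda$. Since $e^{K|t|}|\dot h(t-u)-\dot h(t)|\le C|u|e^{K|u|}$, we have for every $K>0$
\begin{equation}\label{moll}
\lim_{\Lambda\to\infty}\ \sup_te^{K|t|}|\dot h^\Lambda(t)-\dot h(t)|=0 .
\end{equation}
By (C2)(i) and $a_0<1$, the function $|\widehat{\dot h^\Lambda}|^2/f$ is integrable. Hence $h^\Lambda\in\CM_G$.

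\begin{lemma}\label{lem:split}
Let $F\subset\cD$ be a subspace of dimension $m\ge1$, and let $K,\eps,r>0$. There are an isomorphism $\iota:\R^m\to F$ and linear maps $\psi_j:\R^m\to\cC^1$, $j\in\Z$, with
\begin{equation}\label{tails}
\|\psi_jy\|_1\le\eps e^{-K|j|}\|\iota y\|_1,
\qquad
\sup_{y\in[-1,1]^m}\|\iota y\|_1+\sum_j\sup_{y\in[-1,1]^m}\|\psi_jy\|_1\le r,
\end{equation}
such that the blocks of $G$ can be realised as
\begin{equation}\label{split}
g_j=E_j+\iota\xi_j+\sum_{k\in\Z}\psi_{j-k}\xi_k .
\end{equation}
Here the $\xi_k$ are independent standard Gaussian vectors, and $E$ is an independent continuous centred Gaussian process whose Cameron--Martin space contains $\CM_G$. The sequence $\omega=(g_k,\xi_k)_{k\in\Z}$ is stationary and ergodic.
\end{lemma}

\begin{proof}
Start from any isomorphism $\iota$, and let $\psi_jy$ be the $j$-th block of $(\iota y)^\Lambda-\iota y$. By \eqref{moll}, the first bound in \eqref{tails} holds for large $\Lambda$. It is unchanged when $\iota$ is multiplied by a constant. Define $Z$ by $Z_0=0$ and $\dot Z(t)=\sum_k\frac{d}{dt}(\iota\xi_k)^\Lambda(t-k)$.

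For $h\in\cD$, (C2)(i) gives $(1+\lambda^2)|\widehat{\dot h^\Lambda}|^2\le Cf$; when $a_0>0$ we use here that $\dot h$ has zero integral. For a step function $\varphi$ with finitely many coordinates, put $u(t)=\int\langle\varphi(s),\dot h^\Lambda(s-t)\rangle ds$. Then
\[
\sum_ku(k)^2\le2\int(u^2+\dot u^2)\le C\operatorname{Var}\int\langle\varphi,dG\rangle .
\]
Summing over a basis of $F$ shows that the covariance of $Z$ is at most a multiple of that of $G$. Multiply $\iota$ by a small constant, so that this multiple is $\frac12$ and the second bound in \eqref{tails} holds.

Let $E$ be independent of the $\xi_k$ and have covariance $\operatorname{Cov}G-\operatorname{Cov}Z$. This lies between $\frac12\operatorname{Cov}G$ and $\operatorname{Cov}G$, which gives continuity and the claim on the Cameron--Martin space. The process $E+Z$ has the law of $G$. The covariances of the Gaussian sequence $\omega$ are shift invariant, and they vanish at infinity by \eqref{tails} and the Riemann--Lebesgue lemma. So $\omega$ is stationary and mixing.
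\end{proof}

\subsection{Favourable times}

Fix a decomposition \eqref{split}, a number $r\in(0,\eps_0)$ and an integer $L\ge1$. Fix a compact set $\cK\subset\cC$ and a number $R_0$ such that $\PP(g_0\notin\cK)$ and $\PP(|\xi_0|>R_0-1)$ are at most $1/200$. Set
\[
K_0=40\bar N+2[g_*]^2+3 .
\]
It is essential that $K_0$ depends on none of these choices.

\begin{definition}
An integer $s$ is \emph{favourable} for $\omega$ if:
\begin{itemize}
\item[(F1)] $\sum_{s-j\le k<s+j}N(g_k)\le K_0j$ for all $j\ge1$;
\item[(F2)] for all $j\ge1$, at most $j/4$ integers $k\in[s,s+j)$ satisfy $\dist(g_k,\cK)\ge r$ or $|\xi_k|>R_0$;
\item[(F3)] $\|g_k-g_*\|<r$ for $s-2L\le k<s$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:fav}
There is $c>0$ such that, for all large $n$, the interval $[n,2n)$ contains at least $cn$ favourable times with probability at least $1-e^{-cn^\gamma}$.
\end{proposition}

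\begin{proof}
For a sequence $(h,\eta)=(h_k,\eta_k)_{k\in\Z}$, put
\[
\|(h,\eta)\|_*^2=\sup_{j\ge1}\frac1j\sum_{-j\le k<j}\big([h_k]^2+|\eta_k|^2\big).
\]

\textbf{Step 1.} We find $\eps'>0$ and a Borel set $U$ with $\PP(\omega\in U)>0$ such that $0$ is favourable for every element of $U+\{\|\cdot\|_*\le\eps'\}$.

Let $I=\{-2L,\dots,-1\}$. Let $U_0$ be the event that, for all $j\ge1$,
\[
\sum_{k=0}^{j-1}N(g_k)\le10\bar Nj,\qquad
\sum_{k=1}^{j}N(g_{-2L-k})\le10\bar Nj,\qquad
\sum_{k=0}^{j-1}\mathbf 1_{\{g_k\notin\cK\text{ or }|\xi_k|>R_0-1\}}\le\frac j{10}.
\]
By the maximal ergodic inequality, each of the three conditions fails with probability at most $1/10$. None of them involves the blocks in $I$. The elementary paths with derivative supported in $(-2L,0)$ contain a countable dense subset of $\cC^I$. So for one of them, $h^*$, the event
\[
U_1=U_0\cap\{\|g_k+h^*_k-g_*\|<r/2\text{ for all }k\in I\}
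\]
has positive probability.

On $U_1+(h^*,0)$, the sum in (F1) for $s=0$ is at most $(20\bar N+1+[g_*]^2)j$. Add a perturbation with $\|(h,\eta)\|_*\le2\eps'$. If $8\eps'^2\le1$, then (F1) holds by \eqref{Nsub}. By \eqref{morrey}, at most $C\eps'^2(1+r^{-2})j$ integers $k\in[0,j)$ have $\|h_k\|\ge r$ or $|\eta_k|>1$. Also $\|h_k\|\le C\eps'\sqrt L$ for $k\in I$. Hence (F2) and (F3) hold if $\eps'$ is small.

By \eqref{moll}, there is $\tilde h\in\CM_G$ with $\|(\tilde h-h^*,0)\|_*\le\eps'$. Take $U=U_1+(\tilde h,0)$. It has positive probability by the Cameron--Martin theorem applied to $E$.

\textbf{Step 2.} Let $p=\PP(\omega\in U)$. Let $A_n$ be the set of sequences whose shift by $s$ lies in $U$ for at least $pn/2$ integers $s\in[n,2n)$. By the ergodic theorem, $\PP(\omega\in A_n)\ge\frac12$ for large $n$. Let $\kappa>0$. Borell's inequality \cite{Bor} shows that, with probability at least $1-\exp(-\kappa n^\gamma/2)$,
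\[
\omega=\omega^0+(h,\eta),
\]
where $\omega^0\in A_n$ and the squared Cameron--Martin norm of $(h,\eta)$ is at most $\kappa n^\gamma$. This norm dominates both $\|h\|_{\CM_G}$ and $\|\eta\|_{\ell^2}$. By Lemma \ref{lem:CM}, the numbers $u_k=[h_k]^2+|\eta_k|^2$ have sum at most $C\kappa j^{1-\gamma}n^\gamma$ over any $j$ consecutive integers.

Consider the quantities $\frac1j\sum_{s-j\le k<s+j}u_k$ for $s\in[n,2n)$. Those with $j\ge n$ are at most $C\kappa$. Those with $j<n$ only involve $u_0,\dots,u_{3n}$, whose sum is at most $C\kappa n$. By the Hardy--Littlewood maximal inequality, one of them exceeds $\eps'^2$ for at most $C\kappa n/\eps'^2$ values of $s$. If $\kappa$ is small, Step 1 therefore provides at least $pn/4$ favourable times.
\end{proof}

\section{Contraction after a favourable time}\label{sec:coupling}

Fix $x\in\cH$, an integer $n\ge\max(V(x),1)$ and a real number $T\ge0$. We compare the solution $X$ started from $x$ at time $0$ with the solution $Y$ started from $0$ at time $-T$. No constant in this section depends on $x$, $n$ or $T$.

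\subsection{A priori bounds and choice of the parameters}

Let $(\bar g_k)_{k\in\Z}$ be a reference noise and let $r\le1$. A noise $(g_k)$ is \emph{admissible} if $\|g_k-\bar g_k\|_1\le r$ for all $k$. In that case \eqref{Nsub} gives $C_0N(g_k)\le C_1N(\bar g_k)$, where $C_1\ge C_0$ depends only on $C_0$ and $\beta$. Define
\[
V_k=n\varrho^k\mathbf 1_{k\ge0}+C_1\sum_{i\ge1}\varrho^{i-1}N(\bar g_{k-i}),\qquad
\Gamma_k=e^{C_1(V_k+N(\bar g_k))},\qquad
\Theta_k=V_k+\log(3\Gamma_k),
\]
and the convex sets
\[
\cX_k=\{V\le V_k\}\times\{g:\|g-\bar g_k\|_1\le r\}.
\]
By (C3)(ii), $\Gamma\le\Gamma_k$ on $\cX_k$. For an admissible noise, $(X_k,g_k)$ and $(Y_k,g_k)$ belong to $\cX_k$ at all integer times where they are defined. The bound $\Gamma_k$ also covers the first, incomplete, block of $Y$, since $V(0)=0$.

\begin{lemma}\label{lem:reg}
There is $K_1\ge1$, depending only on $K_0$, $C_1$ and $\varrho$, such that if $s\ge n$ satisfies (F1) for $\bar g$, then
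\begin{equation}\label{K1}
\sum_{s-j\le k<s+j}\Theta_k\le K_1j\qquad\text{for all }j\ge1 .
\end{equation}
Put $M=4K_1$, and call $k$ \emph{regular} if $\sum_{k-l<i\le k}\Theta_i\le Ml$ for all $l\ge1$. Then at most $j/4$ integers of $[s,s+j)$ are not regular.
\end{lemma}

\begin{proof}
The terms $n\varrho^k$ contribute at most $s\varrho^{(s-j)_+}/(1-\varrho)\le Cj$ to the sum of the $V_k$. The other terms contribute at most $C_1K_0\sum_i\varrho^{i-1}(j+i)\le Cj$. Together with (F1), this gives \eqref{K1}.

A non-regular $k\in[s,s+j)$ is the right end of an interval on which $\Theta$ has mean larger than $M$. By \eqref{K1} its length is less than $j$, so it lies in $[s-j,s+j)$. Starting from the right, cover the non-regular integers by disjoint intervals of this kind. Their total length is at most $K_1j/M$.
\end{proof}

We choose the parameters in the following order.
\begin{enumerate}
\item Let $M=4K_1$ and $\Gamma_*=\exp(C_0(M_*+1+[g_*]^2))$. Choose $\theta>0$ with
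\begin{equation}\label{theta}
2\theta\le e^{-4K_1-2},\qquad\bar\varrho:=\varrho+2\theta\Gamma_*<1 .
\end{equation}
These are the constants $\theta$ and $M$ of Theorem \ref{th3}. We now assume \eqref{hypo}.

\item The law of $g_0$ has no atom, so there is a compact $\cK\subset\cO(\theta,M)\setminus\{g_*\}$ with $\PP(g_0\notin\cK)\le1/200$. By compactness, there are $r>0$, $A\ge1$, a non-zero finite-dimensional space $F\subset\cD$, and finitely many operators $R:\cH\to(F,\|\cdot\|_1)$ of norm at most $A$, with the following property. For each $(y,g)\in\{V\le M\}\times\cK$, one of these operators satisfies
\begin{equation}\label{feedback}
\|D_xS(y',g')+D_gS(y',g')R\|\le\theta\qquad\text{whenever }|y'-y|\le2r,\ \|g'-g\|\le2r .
\end{equation}
We decrease $r$ so that $2r<\min(1,\eps_0,r_*,\dist(g_*,\cK))$.

\item Put $K=2M+1+\log(1/\theta)$. A number $\eps\in(0,1)$, depending only on $\theta,M,A,r$, is fixed in the proof of Proposition \ref{prop:step}. Apply Lemma \ref{lem:split} to $F,K,\eps,r$, and then choose $R_0$.

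\item Let $\pi$ be the standard Gaussian law conditioned on a unit cube of $\R^m$ which meets $\{|y|\le R_0\}$. Its total variation distance to its translate by $\zeta$ is $O(|\zeta|)$. So there is $C_2$ such that this distance is at most $C_2|w|$ when $\zeta=\iota^{-1}Rw$, for any of our operators $R$. Put $\delta=\min(r,1/(5C_2))$.

\item The integer $L$ is fixed last, in Proposition \ref{prop:after}.
\end{enumerate}

\subsection{The coupling}

Fix a value of the environment, that is, of $E$ and of the lattice unit cubes $Q_k$ containing the $\xi_k$. Conditionally on it, the $\xi_k$ are independent, and $\xi_k$ has the standard Gaussian law conditioned on $Q_k$, denoted by $\pi_k$. Fix also one sequence $\bar\omega=(\bar g_k,\bar\xi_k)$ with this environment which has a favourable time. Every point $(\xi_k)$ of $\prod_kQ_k$ defines the noise
\begin{equation}\label{fibre}
g_j=\bar g_j+\iota(\xi_j-\bar\xi_j)+\sum_k\psi_{j-k}(\xi_k-\bar\xi_k),
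\end{equation}
which is admissible by \eqref{tails}. Call $k\ge0$ \emph{active} if it is regular, $\dist(\bar g_k,\cK)<r$ and $|\bar\xi_k|\le R_0$. All other integers are inactive. The set of active times is now deterministic.

We construct two sequences $(\xi_k)$ and $(\tilde\xi_k)$, which drive $X$ and $Y$ respectively. First draw all inactive variables, with $\tilde\xi_k=\xi_k$. Give the active ones the provisional value $\bar\xi_k$. They will be drawn in increasing order of $k$.

At \emph{stage} $k\ge0$, the active variables with index less than $k$ have been drawn. Solve the two equations, from their starting times, with the current noises \eqref{fibre}. This gives $z_j=(X_j,g_j)$ and $\tilde z_j=(Y_j,\tilde g_j)$, which depend on the stage. Write $w_j=\tilde z_j-z_j=(\Delta_j,h_j)$ for $j\ge0$, and set
\[
\|w\|_{(k)}=|\Delta_k|+\sum_{j\ge k}\theta^{k-j-1}\|h_j\|_1+\frac1A\sum_{0\le j<k}\theta^{k-j}|w_j|,
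\qquad
\bd_k=\|w\|_{(k)}+\theta^k .
\]
The series converges because $e^{-K}<\theta$. Comparing the weights shows that, for any sequence $w$,
\begin{equation}\label{shift}
\|w\|_{(k+1)}\le|\Delta_{k+1}|+\theta\|w\|_{(k)} .
\end{equation}

Let $k$ be active. If $\bd_k>\delta$, draw $\xi_k=\tilde\xi_k$ from $\pi_k$. If $\bd_k\le\delta$, pick $g\in\cK$ with $\|g-\bar g_k\|<r$. Regularity gives $V(X_k)\le V_k\le M$, so we may take the first operator $R$ of our list which satisfies \eqref{feedback} at $(X_k,g)$. Put $\zeta=\iota^{-1}R\Delta_k$. By maximal coupling, draw $\xi_k$ and $\tilde\xi_k$, each with law $\pi_k$, so that
\begin{equation}\label{success}
\tilde\xi_k=\xi_k+\zeta
\end{equation}
with conditional probability at least $1-C_2\bd_k$. An active time is a \emph{success} if $\bd_k\le\delta$ and \eqref{success} holds, and a \emph{failure} otherwise. Each new variable has law $\pi_k$ given all earlier draws. Therefore both final sequences have law $\bigotimes_k\pi_k$.

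\begin{proposition}\label{prop:step}
If $k\ge0$ is inactive, then $\bd_{k+1}\le3\Gamma_k\bd_k$. If $k$ is a success, then $\bd_{k+1}\le6\theta\Gamma_k\bd_k$. In both cases, each $w_j$ with $0\le j\le k$ changes by at most $2A\bd_k$ between stages $k$ and $k+1$.
\end{proposition}

\begin{proof}
Write $\bd=\bd_k$. If $k$ is inactive, nothing is drawn and $|\Delta_{k+1}|\le\Gamma_k|w_k|\le\Gamma_k\bd$. The claim follows from \eqref{shift}.

Let $k$ be a success. Put $y=\xi_k-\bar\xi_k$ and $\tilde y=y+\zeta$, which both lie in $[-1,1]^m$. We pass to the next stage in two steps. Below, $C$ depends only on $\theta$, $M$ and $A$.

\textbf{Step 1: the tails.} Add $\psi_{j-k}y$ to $g_j$ and $\psi_{j-k}\tilde y$ to $\tilde g_j$, for every $j\in\Z$. The new noises are admissible. Denote the new trajectories by $z',\tilde z'$ and put $w'=\tilde z'-z'$. For $0\le j\le k$, let
\[
b_j=\max(|z'_j-z_j|,|\tilde z'_j-\tilde z_j|),\qquad q_j=|w'_j-w_j| .
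\]
The perturbation of block $i\le k$ has size at most $\eps e^{-K(k-i)}$. Since $k$ is regular, it is amplified up to time $k$ by at most
\begin{equation}\label{ampl}
\Gamma_i\cdots\Gamma_k\le e^{M(k-i+1)} .
\end{equation}
Summing over $i\le j$, including negative $i$, and using the value of $K$, we get
\begin{equation}\label{bj}
b_j\le C\eps\,\theta^{k-j}e^{-(M+1)(k-j)} .
\end{equation}
This need not be small compared with $\bd$, so we use the cancellation between the two solutions. The four points $z_j,\tilde z_j,z'_j,\tilde z'_j$ lie in the convex set $\cX_j$, and
\[
\Delta'_{j+1}-\Delta_{j+1}=\int_0^1\big(DS(z'_j+tw'_j)w'_j-DS(z_j+tw_j)w_j\big)\,dt .
\]
The two base points are at distance at most $b_j$. Hence, for $0\le j<k$,
\[
q_{j+1}\le\Gamma_j\big(q_j+b_j|w_j|\big)+\|\psi_{j+1-k}\zeta\|_1,
\qquad
q_0\le b_0+\|\psi_{-k}\zeta\|_1 .
\]
By the definition of $\bd$, we have $|w_j|\le A\theta^{j-k}\bd$, $\theta^k\le\bd$ and $\|\iota\zeta\|_1\le A\bd$. With \eqref{bj} and \eqref{tails}, this gives
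\[
b_j|w_j|+\|\psi_{j-k}\zeta\|_1\le C\eps\bd\,e^{-(M+1)(k-j)},\qquad b_0\le C\eps\bd\,e^{-(M+1)k}.
\]
Iterating the recursion and using \eqref{ampl}, we find $q_j\le C\eps\bd$ for all $j\le k$. For $j\ge k$, we have $\|h'_j-h_j\|_1\le\eps A\bd\,e^{-K(j-k)}$. It follows that $\|w'-w\|_{(k)}\le C\eps\bd$. We fix $\eps$ so small that
\begin{equation}\label{small}
b_k\le r,\qquad\max_{0\le j\le k}q_j\le\theta\bd,\qquad\|w'-w\|_{(k)}\le\theta\bd .
\end{equation}

\textbf{Step 2: the main part.} Add $\iota y$ and $\iota\tilde y$ to the $k$-th blocks. This gives the trajectories $z^+,\tilde z^+$ of stage $k+1$, with difference $w^+$. The states up to time $k$ and the other blocks are unchanged, and $w^+_k=w'_k+(0,R\Delta_k)$. With \eqref{small}, this proves the last assertion of the proposition. Moreover,
\[
|w^+_k-(\Delta_k,R\Delta_k)|\le\|h_k\|_1+q_k\le2\theta\bd .
\]
The segment from $z_k^+$ to $\tilde z_k^+$ lies in $\cX_k$. It also lies in the region \eqref{feedback}, because $b_k+|\Delta_k|\le2r$ and both noises are admissible. Integrating $DS$ along it gives $|\Delta^+_{k+1}|\le\theta\bd+2\theta\Gamma_k\bd$. As in \eqref{shift},
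\[
\|w^+\|_{(k+1)}\le|\Delta^+_{k+1}|+\theta\|w'\|_{(k)}+\frac\theta A\|R\Delta_k\|_1 .
\]
Therefore $\bd_{k+1}\le(2\theta\Gamma_k+3\theta+\theta^2)\bd\le6\theta\Gamma_k\bd$.
\end{proof}

\begin{proposition}\label{prop:after}
One can choose $L$ so that the following holds whenever $n\ge2L$ and $s\ge n$ is favourable for $\bar\omega$, whatever the draws before stage $s$.
\begin{itemize}
\item[(i)] For $j\ge0$, the first failure in $[s,\infty)$ occurs at $s+j$ with conditional probability at most $\frac15e^{-j}$.
\item[(ii)] If there is no failure in $[s,\infty)$, the final solutions satisfy $|X_t-Y_t|\le Ce^{-(t-s)}$ for all $t\ge s$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that $\bd_s\le\delta$. By (F3) and the choice of $r$, the times in $[s-2L,s)$ are inactive, and on these blocks all admissible noises are within $2r$ of $g_*$. By \eqref{K1}, $V_j\le K_1(s-j)$ for $j<s$. If $2K_1L\varrho^L\le M_*$, then (C3)(iii) shows that both solutions lie in $\{V\le M_*\}$ at times $s-L,\dots,s$. This set is convex, so (C3)(iii) and \eqref{shift} give
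\[
\bd_{k+1}\le\varrho|\Delta_k|+\Gamma_*\|h_k\|_1+\theta\bd_k\le\bar\varrho\,\bd_k,\qquad s-L\le k<s .
\]
At stage $k=s-L$, we have $|w_j|\le C(s-j)$ for $j\le k$. For $j\ge k$ we have $\|h_j\|_1\le Ce^{-K(j-k)}$, because the two sequences differ only at indices less than $k$. Thus $\bd_{s-L}\le CL$, with $C$ independent of $L$ and of the environment. We choose $L$ so large that also $CL\bar\varrho^{\,L}\le\delta$.

By (F2) and Lemma \ref{lem:reg}, at least $j/2$ integers of $[s,s+j)$ are active. If none of them is a failure, Proposition \ref{prop:step}, \eqref{K1} and \eqref{theta} give
\begin{equation}\label{decay}
\bd_{s+j}\le\delta\,(2\theta)^{j/2}e^{K_1j}\le\delta e^{-(K_1+1)j}.
\end{equation}
Since $C_2\delta\le\frac15$, this proves (i).

As the stage tends to infinity, each block of the two noises converges to its final value, and hence so do the solutions. Suppose there is no failure in $[s,\infty)$, and let $j\ge s$. At stage $j$ we have $|w_j|\le\bd_j$. By Proposition \ref{prop:step} and \eqref{decay}, the final value satisfies
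\[
|w_j|\le\bd_j+2A\sum_{k\ge j}\bd_k\le Ce^{-(K_1+1)(j-s)} .
\]
On $[j,j+1]$ we have $|X_t-Y_t|\le\Gamma_j|w_j|$, and $\Gamma_j\le e^{K_1(j-s+1)}$ by \eqref{K1}. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec:proof3}

Suppose that $\bar\omega$ has favourable times $s_1<\dots<s_J$ in $[n,2n)$. Let $P_i$ be the essential supremum of the conditional probability, given the draws before stage $s_i$, of a failure in $[s_J,\infty)$. Put $P_i=1$ for $i>J$. Since $s_{i+j+1}>s_i+j$ when $i+j<J$, decomposing according to the first failure in $[s_i,\infty)$ gives
\[
P_i\le\frac15\sum_{j\ge0}e^{-j}P_{i+j+1},\qquad i\le J .
\]
As $\frac15\sum_{j\ge0}e^{-j}e^{(j+1)/2}<1$, backward induction yields $P_i\le e^{-(J+1-i)/2}$. So, with probability at least $1-e^{-J/2}$, Proposition \ref{prop:after}(ii) applies with $s=s_J$.

Let $t\ge4V(x)$ be large and take $n=\lceil t/4\rceil$. Let $\Psi$ be a test functional for $\cW^\infty$, and let $\Xi$ be the conditional expectation of $\Psi(X_{t+\cdot})-\Psi(Y_{t+\cdot})$ given the environment. It is an integral against $\bigotimes_k\pi_k$. We may estimate it separately for each environment, with any coupling, so no measurability of the coupling in the environment is needed. On the event of Proposition \ref{prop:fav}, the environment admits a reference sequence $\bar\omega$ with $J\ge cn$. Therefore
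\[
|\Xi|\le Ce^{-(t-2n)}+e^{-cn/2}
\]
on this event, while $|\Xi|\le1$ everywhere. By stationarity of the increments, $Y_{t+\cdot}$ has the law of $X^0_{T+t+\cdot}$. After increasing $C$ to cover small $t$, we obtain
\begin{equation}\label{cauchy}
\sup_{T\ge0}\cW^\infty\big(\cL(X^x_{t+\cdot}),\cL(X^0_{T+t+\cdot})\big)\le Ce^{-ct^\gamma},\qquad t\ge4V(x).
\end{equation}

With $x=0$, this shows that $\cL(X^0_{t+\cdot})$ is Cauchy as $t\to\infty$. Its limit $\cQ$ is shift invariant. The joint laws of $X^0_{t+\cdot}$ and $G_{t+\cdot}-G_t$ are tight, and any limit point solves the equation by continuity of $\Phi$. So $\cQ$ is the law of a stationary solution. Letting $T\to\infty$ in \eqref{cauchy} gives the first bound in \eqref{rate}.

By (C3)(ii) and the moments of $N(g_0)$, all moments of $|X^x_t|$ are bounded in $t$. Hence $\mu$ has all its moments. By Kantorovich duality, there is a coupling of $\cL(X_t^x)$ and $\mu$ whose difference $w$ satisfies $\EE(1\wedge|w|)\le C_xe^{-ct^\gamma}$. The second bound in \eqref{rate} follows from $|w|^q\le(1\wedge|w|)^{1/2}(1+|w|^q)$ and Cauchy--Schwarz. \qed

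\begin{remark}
Suppose that $f$ is bounded below by a power of $|\lambda|$ at infinity, as for fBm. Then Lemma \ref{lem:split} needs no mollification and holds with $\psi=0$. The past $(G_t)_{t\le0}$ is a function of $E$ and of the inactive variables. The same proof then applies to an initial condition $X_0$ which depends on this past and on independent randomness, as in \cite{H05,PR}. One only adds $\PP(V(X_0)>t/4)$ to the right-hand side of \eqref{cauchy}.
\end{remark}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec:proof12}

By Example \ref{ex}, Theorem \ref{th1} is contained in Theorem \ref{th2}(i). It remains to check (C3) and \eqref{hypo}. Since no It\^o formula is available, the energy estimates are pathwise. They use the following decomposition.

\begin{lemma}\label{lem:greedy}
Every $g\in\cC$ can be written as $g=z+a$, where $z,a\in\cC$, $\|z\|\le3\eps_0$, $a$ is piecewise affine, and $\int_0^1|\dot a|\le CN(g)^{1/(1+2\beta)}$.
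\end{lemma}

\begin{proof}
Take $h$ with $\|g-h\|<\eps_0$ and $[h]^2\le2N(g)$. Cut $[0,1]$ each time $h$ has moved by $\eps_0$ since the previous cut, and let $a$ be the linear interpolation of $h$ on this partition. Then $\|h-a\|\le2\eps_0$. If $I_1,\dots,I_l$ are the completed intervals, then $\int|\dot a|\le(l+1)\eps_0$. By \eqref{morrey} and H\"older's inequality,
\[
l\le C\sum_i|I_i|^{\frac{2\beta}{1+2\beta}}\big([h]_{I_i}^2\big)^{\frac1{1+2\beta}}\le C[h]^{\frac2{1+2\beta}} .\qedhere
\]
\end{proof}

\subsection{Condition (C3) for the Navier--Stokes equations}

We use the classical deterministic theory, see \cite[Chapter 2]{KS12}. For $x\in\cH$ and $g\in\cC$, there is a unique solution $u$ with $u-\sigma g\in L^2(0,1;H^1)\cap H^1(0,1;H^{-1})$. For positive times it is continuous in every Sobolev space, with bounds that are uniform on bounded sets of data. The equation for $u-\sigma g$ is polynomial and its linearisation is well posed, so the solution map is smooth by the implicit function theorem. The map $S(\cdot,g)$ is compact, and hence so is its derivative. This gives (C3)(i).

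Choose an even integer $p$ whose conjugate exponent satisfies $p'\le1+2\beta$, and set
\[
W(x)=\|\curl x\|_{L^p},\qquad V(x)=W(x)^{p'} .
\]
The function $V$ is convex and has compact sublevel sets in $\cH$. Taking $p$ large is what allows arbitrarily rough noise.

Let $g=z+a$ with $\|z\|\le3\eps_0\le1$ and $a$ piecewise affine. The function $\varpi=\curl(u-\sigma z)$ solves
\[
\partial_t\varpi+u\cdot\nabla\varpi=\nu\Delta\varpi-u\cdot\nabla\curl\sigma z+\curl(\nu\Delta\sigma z+\sigma\dot a).
\]
Functions with zero mean satisfy $\int\varpi^p\le C\int\varpi^{p-2}|\nabla\varpi|^2$. Indeed, otherwise there would be a normalised sequence for which $|\varpi|^{p/2}\operatorname{sgn}\varpi$ converges in $L^2$ to a non-zero constant. Then $\varpi$ would converge in $L^p$ to a non-zero constant, which is impossible. Multiplying the equation by $\varpi^{p-1}$ and using $\|u\|_{L^p}\le C(\|\varpi\|_{L^p}+|z|)$, we find $\kappa>0$ such that
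\[
\frac d{dt}\|\varpi\|_{L^p}\le(-2\kappa+C|z|)\|\varpi\|_{L^p}+C(|z|+|\dot a|).
\]
Fix $\eps_0$ with $3C\eps_0\le\kappa$. Then, first for smooth data and in general by approximation,
\begin{equation}\label{Lp}
W(u_t)\le e^{-\kappa(t-s)}W(u_s)+C\Big(\|z\|+\int_0^1|\dot a|\Big),\qquad0\le s\le t\le1 .
\end{equation}
Raise this to the power $p'$, and use convexity and Lemma \ref{lem:greedy}. This gives the two bounds on $V$ in (C3)(ii).

Write $\tilde B(u,w)=B(u,w)+B(w,u)$ and consider the linearised equation
\begin{equation}\label{lin}
\partial_tw=\nu\Delta w-\tilde B(u,w)+\mathfrak f .
\end{equation}
The Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities give
\[
|\langle B(w,u),w\rangle|\le C\|\nabla u\|_{L^p}\|w\|_{L^{2p'}}^2\le CW(u)\,|w|^{2/p'}|\nabla w|^{2/p}.
\]
By Young's inequality,
\begin{equation}\label{energy}
\frac d{dt}|w|^2+\nu|\nabla w|^2\le CV(u)|w|^2+C\|\mathfrak f\|_{H^{-1}}^2 .
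\end{equation}
First derivatives of the flow solve \eqref{lin} with $\mathfrak f=\sigma\dot h$. Second derivatives solve it with zero initial value and $\mathfrak f=-\tilde B(w^1,w^2)$, where $w^1,w^2$ are first derivatives. By Ladyzhenskaya's inequality, $\tilde B$ is bounded from $(L^\infty L^2\cap L^2H^1)^2$ to $L^2H^{-1}$. So \eqref{energy} bounds both derivatives by $C\exp(C\sup_tV(u_t))$. This completes (C3)(ii).

For (C3)(iii), take $g_*=0$ and use \eqref{Lp} with $z=g$ and $a=0$. If $V(x)\le M_*$ and $\|g\|\le r_*$, with $M_*$ and $r_*$ small, then \eqref{energy} and Poincar\'e's inequality give $\|D_xS(x,g)\|\le e^{-\nu/4}$. After decreasing $r_*$, we also have, for all $x$,
\[
V(S(x,g))\le e^{-\kappa}V(x)+Cr_*^{p'}\le\max\big(e^{-\kappa/2}V(x),M_*\big).
\]

\subsection{Dense range, and proof of Theorem \ref{th2}(i) and (ii)}

Let $\varphi_1\in\cH$ be orthogonal to $D_gS(x,g)\cD$. Let $\varphi\in C((0,1];\cH)$ solve the backward adjoint of \eqref{lin}, without forcing, with $\varphi(1)=\varphi_1$. It is smooth in space on $(0,1)$. For every smooth $e\in\cH$ and every $h\in\cD$,
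\begin{equation}\label{adj}
\frac d{dt}\langle\varphi,e\rangle=\langle\varphi,\tilde B(u,e)-\nu\Delta e\rangle,
\qquad
\int_0^1\langle\varphi,\sigma\dot h\rangle\,dt=0 .
\end{equation}

In case (ii), $a_0=0$, so the second identity gives $\sigma^*\varphi=0$. As $\sigma$ has dense range, $\varphi_1=0$. By \eqref{dense}, $\cO(\theta,M)=\cC$, and Theorem \ref{th3} applies.

In case (i), the second identity shows that $\sigma^*\varphi$ is constant. Let $g$ be a $C^\ell$ path with the property of Lemma \ref{lem:rough} below, and let $x$ be arbitrary. Differentiating their equations in time, we see that $v=u-\sigma g$ and $\varphi$ are $C^{\ell+1}$ on $(0,1)$, with values in every Sobolev space. Call a mode $l\in\Z^2\setminus\{0\}$ \emph{constant} if $\langle\varphi,e\rangle$ is constant for all $e\in E_l$, and \emph{null} if these functions vanish. The modes of $\mathcal Z_0$ are constant.

If $l$ is constant and $e\in E_l$, then \eqref{adj} gives
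\[
\langle\varphi,\tilde B(v,e)-\nu\Delta e\rangle+\sum_{i=1}^d\langle\varphi,\tilde B(\sigma e_i,e)\rangle\,g^i=0\qquad\text{on }(0,1).
\]
By Lemma \ref{lem:rough}, $\varphi$ is orthogonal to $\tilde B(E_j,E_l)$ for all $j\in\mathcal Z_0$. Applied to the fields with vorticities $e^{ij\cdot x}$ and $e^{il\cdot x}$, the map $\tilde B$ gives the field with vorticity
\[
\pm(j^\perp\cdot l)\big(|j|^{-2}-|l|^{-2}\big)e^{i(j+l)\cdot x}.
\]
So $l+j$ is null, and in particular constant, whenever
\begin{equation}\label{move}
j\in\mathcal Z_0,\qquad j^\perp\cdot l\ne0,\qquad|j|\ne|l| .
\end{equation}
It is shown in \cite[Section 4]{HM06} that, under (C1), every non-zero mode is reached from $\mathcal Z_0$ by finitely many steps $l\mapsto l+j$ satisfying \eqref{move}. Hence all modes are constant. Given $k\ne0$, choose $j\in\mathcal Z_0$ not parallel to $k$ with $j\cdot k\le0$. Then $l=k-j$ satisfies \eqref{move}, so $k$ is null. Thus $\varphi_1=0$.

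By \eqref{dense}, $\PP(g_0\in\cO(\theta,M))=1$ for all $\theta$ and $M$, and Theorem \ref{th3} applies.

Finally, let $G^\tau$ have spectral density $fe^{-\tau^2\lambda^2}$. It satisfies (C2)(i) with the same $a_0$, and (C2)(ii) with the same constants as $G$. So $\bar N$, and therefore $\theta$ and $M$, can be chosen independently of $\tau$. As $\tau\to0$, the covariances converge and Kolmogorov's criterion gives tightness, so $g_0^\tau$ converges in law to $g_0$ in $\cC$. Since $\cO(\theta,M)$ is open, \eqref{hypo} holds for $G^\tau$ when $\tau$ is small. \qed

\subsection{Proof of Theorem \ref{th2}(iii)}

Let $B_0$ be a ball centred at $0$, of radius $\rho_0$, outside which the assumption on $Db$ holds. The symmetric part of $Db$ is bounded above on $\R^d$. Integrating along segments, we get
\begin{equation}\label{far}
\langle b(x)-b(y),x-y\rangle\le C|x-y|-\kappa|x-y|^2 .
\end{equation}
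Take $V(x)=|x|$ and $\eps_0=1$, and write $g=z+a$ as in Lemma \ref{lem:greedy}. If $u$ is the solution and $v=u-\sigma z$, then \eqref{far} with $y=\sigma z$ gives
\[
\frac d{dt}|v|\le-\kappa|v|+C(1+|\dot a|).
\]
This yields the bounds on $V$. The first derivatives of the flow are bounded by a constant, and the second derivatives by a polynomial in $\sup_t|u_t|$. So (C3)(i) and (ii) hold.

Choose $x_*$ of large norm and put $g_*(t)=-t\sigma^{-1}b(x_*)$. Under this input, \eqref{far} gives
\[
\frac d{dt}|u-x_*|\le C-\kappa|u-x_*| .
\]
When $u\in B_0$, the distance $|u-x_*|$ lies in $[|x_*|-\rho_0,|x_*|+\rho_0]$. It crosses this interval at most once, in a time $O(1/|x_*|)$. Hence $\|D_xS(x,g_*)\|\le e^{-\kappa/2}$ for all $x$, if $|x_*|$ is large. Since $N$ is bounded near $g_*$, the first part of (C3)(iii) follows from (C3)(ii), with a larger $\varrho<1$ and a large $M_*$. The second part then holds for small $r_*$, by compactness of $\{V\le M_*\}$.

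As in case (ii), the adjoint equation shows that $D_gS(x,g)\cD=\R^d$ for all $x$ and $g$, because $\sigma$ is invertible and $a_0=0$. Theorem \ref{th3} applies. \qed

\appendix
\section{Irregularity of Gaussian paths of finite smoothness}\label{app}

The following property is a version of the observability condition of \cite{KNS}.

\begin{lemma}\label{lem:rough}
Let $\cU=\R^d$ and let $G$ have finite smoothness $\ell$. Almost surely, the following holds. If $c_0:(0,1)\to\R$ and $c:(0,1)\to\R^d$ are $C^{\ell+1}$ and $c_0+c\cdot G=0$ on $(0,1)$, then $c=0$.
\end{lemma}

\begin{proof}
Fix $t$ and put $Z_s=(G^{(\ell)}_{t+s}-G^{(\ell)}_t)/s$. Its coordinates are independent. Each is represented in $L^2(f\,d\lambda)$ by the function
\[
u_s(\lambda)=(i\lambda)^\ell e^{it\lambda}\,\frac{e^{is\lambda}-1}{is\lambda} .
\]
By Fatou's lemma, the norm $\varsigma_s$ of $u_s$ tends to infinity as $s\to0$. The unit vectors $u_s/\varsigma_s$ tend to zero pointwise, hence weakly. By the Gram--Schmidt procedure, there are $s_n\to0$ and independent standard Gaussian vectors $N_n$ with $\EE|Z_{s_n}/\varsigma_{s_n}-N_n|^2\le2^{-n}$. Almost surely, every point of $\R^d$ is then a limit point of $Z_{s_n}/\varsigma_{s_n}$. On this event, $y\cdot Z_s$ is unbounded as $s\to0$, simultaneously for all $y\ne0$. We intersect these events over all rational $t\in(0,1)$.

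If $c_0+c\cdot G=0$, differentiating $\ell$ times shows that $c\cdot G^{(\ell)}$ is $C^1$. Since $c$ is $C^1$ and $G^{(\ell)}$ is continuous, $c(t)\cdot Z_s$ converges as $s\to0$. So $c$ vanishes at rational times, and hence everywhere.
\end{proof}

\end{document}
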